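\documentclass[epj,nopacs]{svjour}
\usepackage{amsmath,amssymb}

\newcommand{\sg}{\sigma}
\newcommand{\intx}{\int d^3x\,}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ev}{\boldsymbol{\mathcal{E}}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}

\begin{document}

\title{Gauged Q-balls: an exact stability criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{The criterion $dQ/d\omega<0$ is known to fail when the U(1) symmetry of a Q-ball is gauged. We derive its replacement, valid at any gauge coupling, show that a single scalar operator counts all growing modes, and give explicit conditions for stability and instability under non-spherical perturbations.}
\maketitle

\section{Introduction}
\label{sec:1}

Scalar theories with a conserved U(1) charge $Q$ can contain Q-balls \cite{col85}, lumps of field whose phase rotates with a frequency $\omega$. They may have stored baryon number in the early universe, and they are candidates for dark matter \cite{kus98}. If the charge couples to a gauge field, with strength $e$, the lump also feels its own Coulomb repulsion and is called a \emph{gauged} Q-ball \cite{ros68,lee89}. In both cases a solution is of physical use only if it survives small perturbations.

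For a global symmetry there is a simple rule. The Q-ball of least action is stable if $\frac{\omega}{Q}\frac{dQ}{d\omega}<0$, and has one unstable mode if the sign is reversed. This is the theorem of Paccetti Correia and Schmidt \cite{pac01}, which goes back to ref.~\cite{lee76} (see also \cite{vak73,gss87}). Panin and Smolyakov \cite{pan17} showed that the standard proofs break down for a local symmetry, and found numerically that the rule fails too. Stability has since been examined by simulations \cite{kin23,kin24} and in the thin-wall approximation \cite{raj24}. An analytical criterion has remained an open problem, even for spherical perturbations \cite{che25}.

Here we supply one. If $T$ denotes the gradient energy of the scalar field, the condition for a ground state to be stable under spherical perturbations is
\begin{equation}\label{crit}
 \left(\frac{\partial Q}{\partial\omega}\right)_{e}
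 \left(\frac{\partial (eT)}{\partial e}\right)_{\omega}<0 .
\end{equation}
At $e=0$ the second factor is $T>0$, and the old rule is recovered. No expansion in $e$ and no thin-wall limit is involved.

In sec.~\ref{sec:2} we reduce the energy at fixed charge to a functional of the modulus of the field, and define the ground states. In sec.~\ref{sec:3} we count the growing modes of the full linearized theory and prove eq.~\eqref{crit}. Sec.~\ref{sec:4} treats non-spherical perturbations. As an application we construct a Q-ball with $dQ/d\omega>0$ which is stable in all three dimensions. We end with a comparison with earlier work. The existence proofs are in the appendix.

\section{Non-topological solitons in scalar electrodynamics}
\label{sec:2}

We consider the lagrangian density
\begin{equation}
 {\cal L}=|(\partial_\mu+ieA_\mu)\phi|^2-U(\sqrt2|\phi|)-\tfrac14F_{\mu\nu}F^{\mu\nu}
\end{equation}
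with $e>0$. The potential is any even $C^2$ function with $U(0)=0$, $U''(0)=m^2>0$ and $|U''(\sg)|\le{\rm const}\,(1+\sg^4)$. This includes the usual cubic-quartic and sextic models.

Put $\phi=\sg e^{i\vartheta}/\sqrt2$, $b_\mu=\partial_\mu\vartheta+eA_\mu$, $\bb=(b_1,b_2,b_3)$ and $\Ev=\nabla b_0-\dot\bb$. In these gauge invariant variables the equations of motion are
\begin{equation}\label{eom}
\begin{split}
 &\ddot\sg-\nabla^2\sg+U'(\sg)=\sg(b_0^2-\bb^2),\\
 &\nabla\cdot\Ev=e^2\rho,\qquad \rho\equiv\sg^2b_0,\\
 &\dot\Ev=\nabla\times\nabla\times\bb+e^2\sg^2\bb .
\end{split}
\end{equation}
They conserve $Q=\intx\rho$ and
\begin{equation}
\begin{split}
 E=T+V+\frac12\intx\Big[&\dot\sg^2+\sg^2(b_0^2+\bb^2)\\
 &+e^{-2}\big(\Ev^2+(\nabla\times\bb)^2\big)\Big],
\end{split}
\end{equation}
where $T=\frac12\intx(\nabla\sg)^2$ and $V=\intx U(\sg)$.

A gauged Q-ball is a static solution with $\bb=0$, $b_0=g(r)$ and a positive profile $\sg(r)$ in the Sobolev space $H^1$:
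\begin{equation}\label{stat}
 \nabla^2\sg=U'(\sg)-g^2\sg,\qquad \nabla^2g=e^2\sg^2g .
\end{equation}
We take $g(\infty)=\omega$ with $0<\omega<m$. Then $0<g<\omega$ and $g'>0$ for $r>0$. By standard elliptic estimates \cite{ber83}, $\sg$ is bounded and $\sg,\sg',\sg''$ decay exponentially. We do not assume that $\sg$ decreases, so hollow solutions are included.

To make the charge explicit we use a functional introduced by Benci and Fortunato \cite{ben09}. For any $\sg\in H^1$, spherical or not, let
\begin{equation}\label{Ie}
 I_e[\sg]=\min_{\chi(\infty)=1}\intx\big[\sg^2\chi^2+e^{-2}(\nabla\chi)^2\big].
\end{equation}
More precisely, $1-\chi$ ranges over the space $\dot H^1$ of $L^6$ functions with square integrable gradient. The minimizer is
\begin{equation}
 \chi=1-e^2G\sg^2,\qquad G\equiv(-\nabla^2+e^2\sg^2)^{-1}.
\end{equation}
It satisfies $0<\chi\le1$ and depends smoothly on $\sg$ and $e$. For a Q-ball, $g=\omega\chi$ and $Q=\omega I_e$. At $e=0$ the functional reduces to $\intx\sg^2$.

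For an arbitrary configuration, Gauss' law gives
\begin{equation}
 Q=\intx\big[\rho\chi+e^{-2}\Ev\cdot\nabla\chi\big].
\end{equation}
The Schwarz inequality then yields
\begin{equation}\label{schwarz}
 Q^2\le I_e[\sg]\intx\big[\rho^2/\sg^2+\Ev^2/e^2\big],
\end{equation}
and therefore
\begin{equation}\label{EQ}
 E\ge E_Q[\sg]\equiv T+V+\frac{Q^2}{2I_e[\sg]},
\end{equation}
with equality for Q-balls. (If $\phi$ has zeros, $\sg b_\mu$ is to be read as the phase part of the covariant derivative.) The profile of a Q-ball is an extremum of $E_Q$, and also of the action
\begin{equation}
 S_\omega[\sg]=T+V-\tfrac12\omega^2I_e[\sg].
\end{equation}

Under $\sg\to\sg+u$ one has $\delta I_e=2\langle\sg\chi^2,u\rangle$ and $\delta\chi=-2e^2G(\sg\chi u)$, where $\langle\,,\rangle$ is the $L^2$ product. The second derivatives of $S_\omega$ and $E_Q$ at a Q-ball are thus the operators
\begin{align}
 \M&=h+4e^2\sg g\,G\,\sg g,\label{M}\\
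 \Hs&=\M+\frac{4}{\omega Q}\,|\sg g^2\rangle\langle\sg g^2|,\label{H}
\end{align}
with $h=-\nabla^2+U''(\sg)-g^2$. Both differ from $h$ by compact operators, so their essential spectrum starts at $m^2-\omega^2>0$. We write $n(\cdot)$ for the number of negative eigenvalues, and a subscript $\ell$ for the radial operator in the partial wave $\ell$. Note that $\Hs_\ell=\M_\ell$ for $\ell\ge1$, and that $\Hs_1\sg'=0$ by translation invariance.

Three remarks will be needed.
\begin{itemize}
\item[(i)] A dilation changes the coupling. If $\sg_\tau({\bf x})=\sg({\bf x}/\tau)$, then $T[\sg_\tau]=\tau T[\sg]$ and $I_e[\sg_\tau]=\tau^3I_{e\tau}[\sg]$. Showing the coupling as a second index, we get
\begin{equation}\label{scale}
 \big(S_{\omega,e}+(\tau^2-1)T\big)[\sg_\tau]=\tau^3S_{\omega,e\tau}[\sg].
\end{equation}

\item[(ii)] We call a Q-ball a \emph{ground state} if it is a local minimum of $S_\omega$ among spherical profiles with the same $T$. At $e=0$ the bounce of least action, which is the solution considered in ref.~\cite{pac01}, is of this kind \cite{col78}. Suppose that $U\ge0$ and $\omega_0<\omega<m$, where $\omega_0^2=\inf(2U/\sg^2)$. We show in the appendix that \emph{for every $\theta>0$ there is a ground state of frequency $\omega$, at some coupling $e$, with $eT=\theta$}.

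\item[(iii)] We call a Q-ball \emph{regular} if $\M_0$ has no zero mode. By the implicit function theorem it then belongs to a unique $C^1$ family $\sg(r;\omega,e)$. The derivatives in eq.~\eqref{crit} refer to this family.
\end{itemize}

\section{Stability of gauged Q-balls}
\label{sec:3}

Let the perturbations of $\sg$, $b_0$ and $\bb$ be $e^{\gamma t}$ times $u$, $w$ and $\cc/\gamma$. Eqs.~\eqref{eom} become
\begin{align}
 (\gamma^2+h)u&=2\sg gw,\label{l1}\\
 \nabla\cdot(\nabla w-\cc)&=e^2(\sg^2w+2\sg gu),\label{l2}\\
 \gamma^2(\nabla w-\cc)&=\nabla\times\nabla\times\cc+e^2\sg^2\cc.\label{l3}
\end{align}
No symmetry is imposed, and magnetic fields and radiation are kept. A \emph{growing mode} is a non-zero solution with ${\rm Re}\,\gamma>0$ and finite energy. This means that $u\in H^1$ and that, for $z=(w,\cc)$, the two forms
\begin{equation}
\begin{split}
 A(z)&=\|\sg w\|^2+e^{-2}\|\nabla w-\cc\|^2,\\
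 B(z)&=\|\sg\cc\|^2+e^{-2}\|\nabla\times\cc\|^2
\end{split}
\end{equation}
are finite. We call a Q-ball \emph{unstable} if it has a growing mode. We call it \emph{stable} if it is a local minimum of the energy at fixed charge, strict up to translations and gauge transformations.

Our main theorem has two parts. The first holds for every gauged Q-ball:
\begin{itemize}
\item All growing modes have real $\gamma$. The number of independent ones with angular momentum $\ell$ is exactly $(2\ell+1)\,n(\Hs_\ell)$.
\item If $\Hs\ge0$ and its only zero modes are the translations, the Q-ball is stable.
\end{itemize}
The second holds for every regular ground state:
\begin{itemize}
\item If $\partial_\omega Q\,\partial_e(eT)<0$, then $\Hs_0>0$, and the Q-ball is stable under spherical perturbations.
\item If $\partial_\omega Q\,\partial_e(eT)>0$, it has exactly one spherical growing mode.
\end{itemize}

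We begin by putting Maxwell's equations in variational form. Let $X$ be the Hilbert space of pairs $z$ with squared norm $A+B$. \emph{Smooth pairs of compact support are dense in $X$.} To see this, take a cut-off $\zeta$ of large radius and replace $z$ by $(\zeta w,\zeta\cc+w\nabla\zeta)$. This multiplies $\nabla w-\cc$ by $\zeta$, and changes $\nabla\times\cc$ into
\[
 \zeta\,\nabla\times\cc-\nabla\zeta\times(\nabla w-\cc).
\]
The new pair therefore tends to $z$ in $X$, and it can be smoothed by convolution. It follows that eqs.~\eqref{l2} and \eqref{l3} are equivalent to
\begin{equation}\label{weak}
 A(\tilde z,z)+\gamma^{-2}B(\tilde z,z)=-2\langle\sg\tilde w,gu\rangle
\end{equation}
for all $\tilde z\in X$, where $A(\,,)$ and $B(\,,)$ are the associated hermitian forms.

Next we show that \emph{there are no oscillating instabilities}. Put $\tilde z=z$ in eq.~\eqref{weak}, take the complex conjugate, and combine it with the product of eq.~\eqref{l1} with $u$. The result is
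\begin{equation}
 \gamma^2\left(\|u\|^2+\frac{B(z)}{|\gamma|^4}\right)=-\langle u,hu\rangle-A(z).
\end{equation}
If the bracket vanishes, so does $A(z)$, and the solution is zero. Hence $\gamma^2$ is real, and for a growing mode $s\equiv\gamma^2>0$.

For $s>0$ \emph{the gauge field can be eliminated}. Eq.~\eqref{weak} has a unique solution $z_s$ for each $u\in L^2$, namely the maximizer in
\begin{equation}\label{Rs}
 \langle u,R_su\rangle=\max_{z\in X}\big[-4\,{\rm Re}\langle\sg w,gu\rangle-A(z)-s^{-1}B(z)\big].
\end{equation}
This defines a self-adjoint operator, $R_su=-2\sg gw_s$, which commutes with rotations. The whole system \eqref{l1}--\eqref{l3} reduces to
\begin{equation}\label{pencil}
 (s+h+R_s)u=0.
\end{equation}
For $s\le s'$ we have $A+B/s'\le A+B/s\le(s'/s)(A+B/s')$. Together with $A\ge\|\sg w\|^2$ this gives
\begin{equation}\label{mono}
 0\le(s/s')R_{s'}\le R_s\le R_{s'}\le4\omega^2 .
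\end{equation}
So $R_s$ is non-decreasing and norm continuous in $s>0$.

The central step is that \emph{$h+R_s$ decreases to $\Hs$ as $s\to0$}. At the maximum in eq.~\eqref{Rs},
\[
 A(z_s)+B(z_s)/s=\langle u,R_su\rangle\le4\omega^2\|u\|^2 .
\]
The $z_s$ are therefore bounded in $X$, and every weak limit has $\cc=0$. By weak lower semicontinuity of $A$, the limit of $\langle u,R_su\rangle$ is at most the maximum restricted to $\cc=0$. The opposite inequality is obvious.

If $\cc=0$, then $\nabla w\in L^2$, so $w=w_1+\beta\chi$ with $w_1\in\dot H^1$ and a constant $\beta$. The equation for $\chi$ makes the two terms orthogonal with respect to $A$, and $A$ takes the value $I_e$ on $\chi$. Maximizing over $w_1$ and $\beta$ separately we find
\begin{equation}
\begin{split}
 \lim_{s\to0}\langle u,R_su\rangle={}&4e^2\langle\sg gu,G\sg gu\rangle\\
 &+\frac{4}{I_e}\,|\langle\sg\chi,gu\rangle|^2 .
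\end{split}
\end{equation}
Since $g=\omega\chi$ and $Q=\omega I_e$, this is $\langle u,(\Hs-h)u\rangle$.

We can now count. Fix a spherical harmonic, and let $\mu_k(s)$ and $\mu_k$ be the min-max values of $h+R_s$ and $\Hs$ in that sector. Negative ones are eigenvalues, because $R_s\ge0$. By eq.~\eqref{mono}, $s+\mu_k(s)$ is continuous, strictly increasing and unbounded. If $\mu_k\ge0$, it is positive for all $s>0$. If $\mu_k<0$, it is negative for small $s$, as one sees by using the first $k$ eigenfunctions of $\Hs$ as a trial space. In that case it has exactly one zero. By eq.~\eqref{pencil} these zeros, counted over all $k$, are the growing modes with their multiplicities. Their number is $n(\Hs_\ell)$, as claimed.

Suppose instead that $\Hs\ge0$ with only the zero modes $\partial_i\sg$. Zero is then an isolated eigenvalue, and $\Hs$ is coercive in $H^1$ on their orthogonal complement. The functional $E_Q$ is $C^2$ and translation invariant, so near $\sg$
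\begin{equation}
 E_Q[\tilde\sg]-E_Q[\sg]\ge c\,\inf_{\bf y}\|\tilde\sg-\sg(\cdot-{\bf y})\|^2_{H^1}
\end{equation}
with $c>0$. By eq.~\eqref{EQ} the Q-ball is a local minimum of $E$. Equality there forces $\dot\sg=0$, $\bb=0$ and $b_0=g$, so the minimum is strict. Conservation of $E$ and $Q$ then keeps the modulus of a nearby solution close to the translates of $\sg$ for as long as that solution exists. If only $\Hs_0>0$ is known, the same holds among spherical configurations. This proves the first part.

For the second part we relate $n(\Hs_0)$ to the two derivatives, starting with the charge. Differentiating the field equation with respect to $\omega$ gives $\M\,\partial_\omega\sg=2\sg g^2/\omega$. From $Q=\omega I_e$ we then obtain
\begin{equation}\label{dQ}
 \frac{\omega}{Q}\,\partial_\omega Q=1+\frac{4d}{\omega Q},\qquad
 d\equiv\langle\sg g^2,\M_0^{-1}\sg g^2\rangle .
\end{equation}
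The operator $\M_0+t|\sg g^2\rangle\langle\sg g^2|$ has a zero mode only when $1+td=0$. There one simple eigenvalue crosses zero upwards. Letting $t$ run from $0$ to $4/(\omega Q)$, we find for $\partial_\omega Q\neq0$ that $\Hs_0$ is invertible and
\begin{equation}\label{n1}
 n(\Hs_0)=n(\M_0)-\Theta(-\partial_\omega Q),
\end{equation}
where $\Theta$ is the step function. In the global theory $n(\M_0)=1$ and the proof would end here. For $e>0$ it can also be zero.

What is still needed is that \emph{the response to a change of $e$ measures $n(\M_0)$}. By eq.~\eqref{scale}, the function $\sg(r/\tau;\omega,e\tau)$ is an extremum of $S_{\omega,e}+(\tau^2-1)T$. Its derivative $y$ at $\tau=1$ therefore solves $\M_0y=-2p$, with $p=-\nabla^2\sg$. Its gradient energy is $\tau T(\omega,e\tau)$, and differentiating this gives
\begin{equation}\label{dT}
 \partial_e(eT)=\langle p,y\rangle=-2\langle p,\M_0^{-1}p\rangle .
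\end{equation}
If this number is not zero, the spherical functions split into the hyperplane $\langle p,u\rangle=0$ and the line through $\M_0^{-1}p$. The two are orthogonal with respect to $\M_0$, and $\M_0$ is negative on the line exactly when $\partial_e(eT)>0$. Let $\nu$ be the number of negative directions of $\M_0$ in the hyperplane. For every regular Q-ball at which both derivatives are non-zero we arrive at
\begin{equation}\label{index}
 n(\Hs_0)=\nu+\Theta\big(\partial_e(eT)\big)-\Theta(-\partial_\omega Q).
\end{equation}

The hyperplane is the tangent space to the surface of fixed $T$, so $\nu=0$ for a ground state. If $\partial_e(eT)>0$, eq.~\eqref{index} is the old rule. If $\partial_e(eT)<0$, then $n(\Hs_0)\ge0$ forces $\partial_\omega Q>0$, and $n(\Hs_0)=0$. This completes the proof of the theorem.

The second case really occurs. We show in the appendix that every model with $U\ge0$ and $\omega_0<m$ has, at small $e$, a family of ground states with $\M_0\ge0$ whose charge increases with $\omega$.

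The argument also covers the points where $\omega$ turns back along a branch, and $\M_0$ has a zero mode. If $\M_0$ is strictly positive on the hyperplane, the zero mode lies outside it and $\M_0\ge0$. Thus \emph{a non-degenerate ground state at a turning point of $\omega$ has no spherical growing mode}.

\section{Non-spherical perturbations}
\label{sec:4}

For $e=0$ the operators $\Hs_\ell$ increase with $\ell\ge1$, and a decreasing profile has no non-spherical instability. For $e>0$ the Coulomb term in eq.~\eqref{M} decreases with $\ell$ and competes with the centrifugal barrier. We now turn the exact condition $\Hs_\ell\ge0$ into tests which require only integrals of the background.

Radial functions are taken with the measure $r^2dr$. By the maximum principle the kernel of $G_\ell$ is bounded by the free one:
\begin{equation}\label{free}
 0<G_\ell(r,s)\le\frac{r_<^\ell}{(2\ell+1)\,r_>^{\ell+1}} .
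\end{equation}

\subsection{Conditions for stability.}
\label{sec:4.1}

Define
\begin{equation}
 \Xi=\frac43e^2\int_0^\infty dr\,r^3\sg^2g^2 .
\end{equation}
For a profile with $\sg'<0$ at all $r>0$, define also
\begin{equation}
 Y=\frac{e^2\omega^2}{3}\int_0^\infty dr\,\frac{\sg^2}{r^2\sg'^2}\int_0^rds\,s^3|(\sg^2)'| .
\end{equation}
We claim the following.
\begin{itemize}
\item[(a)] For a ground state with $\Xi<1$, we have $\Hs_1\ge0$, and $\sg'$ is the only zero mode.
\item[(b)] The same is true for any decreasing profile with $Y<1$.
\item[(c)] If $\Hs_1\ge0$, then $\Hs_\ell>0$ for all $\ell\ge2$ such that $(2\ell+1)(\ell+2)>2\Xi$. For $\Xi<10$ this covers all $\ell\ge2$.
\end{itemize}
In particular, \emph{for regular ground states with $\Xi<1$, or with $Y<1$ and $\Xi<10$, the sign in eq.~\eqref{crit} decides stability under all perturbations}.

Take $\ell>j\ge0$ and put $\Lambda=\ell(\ell+1)-j(j+1)$. The operator $D=G_j-G_\ell=\Lambda\,G_jr^{-2}G_\ell$ is non-negative, so its kernel obeys $D(r,s)^2\le D(r,r)D(s,s)$. By the product formula and eq.~\eqref{free}, $D(r,r)$ is at most its value at $e=0$:
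\begin{equation}
 D(r,r)\le\frac1r\left(\frac1{2j+1}-\frac1{2\ell+1}\right)=\frac{2\Lambda}{c_{j\ell}\,r},
\end{equation}
where $c_{j\ell}=(2j+1)(2\ell+1)(\ell+j+1)$. The Schwarz inequality now gives
\[
 4e^2\langle\sg gu,D\sg gu\rangle\le\frac{6\Lambda\Xi}{c_{j\ell}}\int_0^\infty dr\,u^2,
\]
and hence
\begin{equation}\label{comp}
 \M_\ell-\M_j\ge\Lambda\left(1-\frac{6\Xi}{c_{j\ell}}\right)\frac1{r^2}.
\end{equation}
For $j=1$ this is (c).

For $j=0$ and $\ell=1$ it says that $\Hs_1-\M_0\ge2(1-\Xi)/r^2$. The two forms have the same domain, by Hardy's inequality. If $\Xi<1$ and $\Hs_1$ had two non-positive eigenvalues, $\M_0$ would be negative on a two-dimensional space. This is impossible for a ground state, where $\M_0\ge0$ on a hyperplane. Since zero is an eigenvalue of $\Hs_1$, (a) follows.

For (b), write $u=\xi\sg'$ with $u$ of compact support in $]0,\infty[$. Such functions are dense. Put $f=r^2\sg g\sg'$ and $J=\int dr\,r^2\sg'^2\xi'^2$. Integrating by parts and using $\Hs_1\sg'=0$ we get
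\begin{equation}
\begin{split}
 \langle u,\Hs_1u\rangle=J-4e^2\iint_{r<s}&dr\,ds\,G_1(r,s)f(r)f(s)\\
 &\times[\xi(s)-\xi(r)]^2 .
\end{split}
\end{equation}
We insert $G_1\le r/(3s^2)$, $|f|\le\frac12\omega r^2|(\sg^2)'|$ and
\[
 [\xi(s)-\xi(r)]^2\le J\int_r^s\frac{dx}{x^2\sg'(x)^2}.
\]
Integrating over $r<x$ and $s>x$ first, we obtain $\langle u,\Hs_1u\rangle\ge(1-Y)J$. So $\Hs_1\ge0$. Approximating a zero mode by such functions gives $\xi'=0$, which proves (b).

\subsection{Conditions for instability.}
\label{sec:4.2}

Let $C=(2e^2)^{-1}\intx(\nabla g)^2$ be the Coulomb energy of the Q-ball. For every potential and every coupling we have:
\begin{itemize}
\item[(d)] If $C>5T$, there is a growing mode with $\ell=2$. This is always the case when $E\le\frac{11}{15}\omega Q$.
\item[(e)] If $\sg'<0$ on $]0,r_1[$ and $\sg'(r_1)=0$, there is a growing mode with $\ell=1$. A central lump surrounded by a shell is therefore unstable.
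\end{itemize}

To prove (d), apply eq.~\eqref{schwarz} to an arbitrary density $\rho$ and its Coulomb field. Since $-\frac12\omega^2I_e\le Q^2/(2I_e)-\omega Q$ for any $Q$, we get
\begin{equation}
 S_\omega[\sg]\le T+V+\intx\left(\frac{\rho^2}{2\sg^2}-\omega\rho\right)+C[\rho],
\end{equation}
where $C[\rho]$ is the Coulomb energy of $\rho$. Equality holds for the Q-ball with $\rho=\sg^2g$. Now deform both $\sg$ and $\rho$ by a positive symmetric matrix $L$, replacing ${\bf x}$ by $L^{-1}{\bf x}$. Spherical symmetry of the original solution gives
\begin{equation}\label{affine}
\begin{split}
 S_\omega[\sg(L^{-1}\cdot)]\le{}&\det L\,\Big(\frac T3\,{\rm tr}L^{-2}+Z\Big)\\
 &+(\det L)^2\,C\;\overline{|L{\bf n}|^{-1}} .
\end{split}
\end{equation}
Here $Z=V+\frac12\intx\sg^2g^2-\omega Q$, and the bar is the average over unit vectors ${\bf n}$. The two sides agree at $L=1$, where the left side is stationary. So the right side is stationary too, and its second derivative bounds that of the left.

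Choose $L={\rm diag}(e^t,e^{-t},1)$. Up to terms of higher order, ${\rm tr}L^{-2}=3+4t^2$ and
\[
 \overline{|L{\bf n}|^{-1}}=1-\tfrac23t^2+\tfrac32t^2\,\overline{(n_1^2-n_2^2)^2}=1-\tfrac4{15}t^2 .
\]
The quadrupole perturbation $y=(x_1^2-x_2^2)\sg'/r$ thus satisfies
\begin{equation}
 \langle y,\Hs y\rangle\le\tfrac8{15}(5T-C),
\end{equation}
and the first statement of (d) follows from sec.~\ref{sec:3}.

For a dilation $L=\tau$, the right side of eq.~\eqref{affine} is $\tau T+\tau^3Z+\tau^5C$. Stationarity means $T+3Z+5C=0$, which gives the known relation \cite{gul14}
\begin{equation}
 E-\omega Q=T+Z+C=\tfrac23(T-C).
\end{equation}
Also $\omega Q=\intx\sg^2g^2+2C>2C$. If $E\le\frac{11}{15}\omega Q$, then $\frac23(C-T)>\frac8{15}C$, that is $C>5T$. This proves (d).

The second derivative in $\tau$ gives one more result:
\[
 \langle r\sg',\M r\sg'\rangle\le10C-2T .
\]
A ground state with $C<T/5$ therefore has $n(\M_0)=1$. By eq.~\eqref{n1}, \emph{the old rule remains exact for spherical perturbations of regular ground states as long as $C<T/5$}.

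To prove (e), write $G_1(r,s)=a(r_<)b(r_>)$, with $a,b>0$ and $b\sim r^{-2}$ at infinity. Split $\sg'=u_1+u_2$ into its parts inside and outside $r_1$. Both have finite energy, because $\sg'(r_1)=0$. Since $\Hs_1\sg'=0$ and $h$ is local,
\begin{equation}\label{dip}
\begin{split}
 \langle u_1,\Hs_1u_1\rangle&=-\langle u_1,\Hs_1u_2\rangle\\
 &=-4e^2\int_0^{r_1}\!dr\,af\int_{r_1}^\infty\!dr\,bf ,
\end{split}
\end{equation}
with $f=r^2\sg g\sg'$ as before. The first integral is negative by hypothesis.

For the second we differentiate the equation for $g$ and find $[r^2(bg''-b'g')]'=2e^2bf$. With $g''=e^2\sg^2g-2g'/r$ this gives
\begin{equation}
 2e^2\int_r^\infty ds\,bf=-e^2r^2\sg^2g\,b+r^2g'\,(b'+2b/r).
\end{equation}
The function $b'+2b/r$ vanishes at infinity and has the derivative $e^2\sg^2b>0$, so it is negative. The second integral in eq.~\eqref{dip} is then negative, whatever the profile does outside $r_1$. Hence $n(\Hs_1)\ge1$.

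\subsection{An application: a stable Q-ball with $dQ/d\omega>0$.}
\label{sec:4.3}

We now show that the old rule fails for a Q-ball which is stable under \emph{all} perturbations. We choose the profile first and read off the potential. For large $\kappa$ let
\begin{equation}
 \sg=\exp\big(\kappa^2-\kappa\sqrt{\kappa^2+r^2}\big),\quad e=\frac1\kappa,\quad\omega=\sqrt3\,\kappa .
\end{equation}
Put $g=\omega\chi$, $\eta=(1+r^2/\kappa^2)^{-1/2}$ and $k=-\sg'/\sg=r\eta$. Eqs.~\eqref{stat} hold if $U$ is defined on $]0,1]$ by
\begin{equation}
 U'(\sg(r))=\sg\,(k^2-\eta^3-2\eta+g^2).
\end{equation}
The potential term in $h$ is then
\begin{equation}\label{W}
 U''-g^2=k^2-3\eta^3-2\eta-\frac{3\eta^4+2\eta^2}{\kappa^2}-\frac{2gg'}{k}.
\end{equation}
It has a finite limit at $r=0$ and tends to $\kappa^2$ as $r\to\infty$. Thus $U$ is $C^2$ on $[0,1]$, with $m^2=\omega^2+\kappa^2$. We set $U(0)=0$, continue $U$ with constant $U''$ for $\sg>1$, and extend it evenly.

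As $\kappa\to\infty$, $\sg$ decreases to $e^{-r^2/2}$ and $\chi\to1$ uniformly. In particular $U>0$ for $\sg\ne0$ when $\kappa$ is large. Moreover $\Xi\to2$. Using $k^{-2}=r^{-2}+\kappa^{-2}$ and integrating by parts, we find $Y=\frac13+O(\kappa^{-2})$. By (b) and (c), all non-spherical sectors are stable.

It remains to show that $\M_0>0$. The function \eqref{W} tends locally uniformly to $r^2-5-P$, where
\begin{equation}
 P(r)=6\int_0^1dt\,t^2e^{-t^2r^2},\qquad0<P\le2 .
\end{equation}
The non-local part of $\M$ tends in norm to
\[
 \Gamma=12\,e^{-r^2/2}(-\nabla^2)^{-1}e^{-r^2/2}.
\]
Indeed $\sg\chi$ converges in $L^3$, and Hardy's inequality gives $G\le(-\nabla^2)^{-1}\le(1+O(e^2))\,G$.

We first prove that \emph{$\M^\infty=-\nabla^2+r^2-5-P+\Gamma$ is positive on spherical functions}. Use the normalized oscillator states $\psi_n\propto L_n^{1/2}(r^2)e^{-r^2/2}$, on which $-\nabla^2+r^2-5=4n-2$. From
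\[
 (-\nabla^2)^ne^{-r^2}=4^nn!\,L_n^{1/2}(r^2)\,e^{-r^2}
\]
and a Fourier transformation, one gets
\begin{equation}
 \Gamma_{jn}=\frac{3\sqrt2\;2^{-j-n}\,(\frac12)_{j+n}}{\sqrt{j!\,n!\,(\frac32)_j\,(\frac32)_n}},
\end{equation}
where $(x)_n=x(x+1)\cdots(x+n-1)$. Thus $\Gamma_{00}=3\sqrt2$, $\Gamma_{01}=\sqrt3/2$ and $\Gamma_{11}=3\sqrt2/8$. Gaussian integration gives
\begin{align*}
 P_{00}&=6\int_0^1dt\,\frac{t^2}{(1+t^2)^{3/2}}=6J_0,\\
 P_{01}&=3\sqrt6\int_0^1dt\,\frac{t^4}{(1+t^2)^{5/2}}=3\sqrt6\Big(J_0-\frac{\sqrt2}{12}\Big),\\
 P_{11}&=6\int_0^1dt\,\frac{t^2+\frac32t^6}{(1+t^2)^{7/2}}=9J_0-\frac{5\sqrt2}{8},
\end{align*}
with $J_0=\ln(1+\sqrt2)-1/\sqrt2=0.17426\ldots$ On the span of $\psi_0$ and $\psi_1$, the matrix of $\M^\infty$ is therefore, to three decimals,
\begin{equation}
 \begin{pmatrix}1.197&\;0.451\\0.451&\;1.846\end{pmatrix},
\end{equation}
and its eigenvalues exceed $0.74$. On the orthogonal complement, $\M^\infty\ge6-2=4$.

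The coupling between the two subspaces comes from $P$ and $\Gamma$. The part from $P$ has norm at most $1$, since $|P-1|\le1$. For the other part, $\Gamma_{02}^2=27/320$ and $\Gamma_{12}^2=45/512$, while
\[
 \frac{\Gamma_{j,n+1}^2}{\Gamma_{jn}^2}=\frac{(j+n+\frac12)^2}{4(n+1)(n+\frac32)}<\frac13\qquad(j\le1,\ n\ge2).
\]
Its squared norm is thus below $\frac32(\frac{27}{320}+\frac{45}{512})<0.51^2$. Since $1.51^2<4\times0.74$, we conclude that $\M^\infty>0$.

\emph{Positivity persists at large finite $\kappa$.} Otherwise there would be normalized spherical $u_\kappa$ with $\langle u_\kappa,\M u_\kappa\rangle\le0$ along a sequence $\kappa\to\infty$. The function $gg'/k$ is bounded uniformly in $\kappa$, so eq.~\eqref{W} bounds $\|\nabla u_\kappa\|$ and $\|ku_\kappa\|$. As $k$ increases with $r$ and tends to $r$, a subsequence converges strongly in $L^2$ and weakly in $H^1$. By Fatou's lemma its limit has $\|u\|=1$ and $\langle u,\M^\infty u\rangle\le0$, a contradiction.

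For large $\kappa$ we therefore have $\Hs_0\ge\M_0>0$, and the Q-ball is stable. Yet eq.~\eqref{dQ} gives $\frac{\omega}{Q}\frac{dQ}{d\omega}>1$. By eq.~\eqref{dT} we also have $\partial_e(eT)<0$, in agreement with eq.~\eqref{crit}.

\section{Conclusions}
\label{sec:5}

We have extended the stability theorem of ref.~\cite{pac01} to a gauged U(1) symmetry with arbitrary coupling. For every nodeless spherical solution with $0<\omega<m$, growing modes exist if and only if the scalar operator $\Hs$ has negative eigenvalues, and the two numbers are equal. For regular ground states the spherical part of this test is the sign condition \eqref{crit}.

This answers the question raised by Panin and Smolyakov \cite{pan17}. They started from modes with real $\gamma$, an assumption which sec.~\ref{sec:3} justifies. They kept the gauge field among the variables, and the resulting matrix operator is unbounded below. The difficulty disappears when the gauge field is eliminated by the \emph{maximization} in eq.~\eqref{Rs}. The failure of the old rule for ground states then has a single cause: $n(\M_0)$ can be zero, and $\partial_e(eT)$ detects when it is.

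Rigorous stability results were previously available at small coupling, in the work of Long \cite{lon06} and of Benci and Fortunato \cite{ben12}. They establish that stable solutions exist, but give no test for a given solution. To our knowledge, sec.~\ref{sec:4.3} contains the first proof that a gauged Q-ball with $dQ/d\omega>0$ can be stable.

Non-spherical instabilities were observed by Kinach and Choptuik \cite{kin23}. Rajaraman \cite{raj24} derived them for surface deformations in the thin-wall approximation. Statement (d) needs no approximation, and can be applied directly to tabulated data. For the sextic solution P2, Table~I of ref.~\cite{kin23} lists $E=1.076\times10^6$, $|Q|=1.480\times10^6$ and $\omega=0.9958$. These values give $E/(\omega|Q|)=0.730<11/15$, so the solution must have a growing quadrupole mode. It was indeed found there to be unstable.

Several of our tools are borrowed. The first part of the theorem is an energy principle of the type familiar in plasma physics \cite{ber58}; Lin and Zeng \cite{lin22} give an abstract version for separable Hamiltonian systems. A monotone family of variational problems was used to find growing modes by Guo and Tice \cite{guo10}. The counting of negative directions under a constraint is standard \cite{kap12}. The estimates of sec.~\ref{sec:4.1} follow the idea of Bargmann's bound \cite{bar52}, and the deformation in sec.~\ref{sec:4.2} is that of Bohr and Wheeler \cite{boh39}.

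Some questions remain open. We have not shown that every branch computed in the literature consists of ground states; for other solutions eq.~\eqref{index} contains the integer $\nu$. Between the explicit conditions of secs.~\ref{sec:4.1} and \ref{sec:4.2}, one must still determine the sign of $\Hs_\ell$. Instability has been proved at the linear level only. Finally, the endpoint $\omega=m$ and logarithmic potentials with infinite $m$ lie outside our hypotheses.

\appendix
\section{Existence of ground states}

Let $U\ge0$ and $\omega_0<\omega<m$, and put $U_\omega=U-\frac12\omega^2\sg^2$. There are $c,\delta>0$ such that $U_\omega\ge c\sg^2$ for $|\sg|\le\delta$. Since $U_\omega\ge-\frac12\omega^2\sg^2$ everywhere, we have $U_\omega\ge c\sg^2-c'\sg^6$, and the negative part of $U_\omega$ is bounded by a multiple of $\sg^4$. All functions below are spherical. Write
\begin{equation}\label{F}
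\begin{split}
 F_e&\equiv S_{\omega,e}-T\\
 &=\intx U_\omega+\tfrac12\omega^2\Big(\intx\sg^2-I_e[\sg]\Big).
\end{split}
\end{equation}

First, \emph{$F_e$ is weakly lower semicontinuous in $H^1$}. By eq.~\eqref{Ie}, restricted to $0\le\chi\le1$, the bracket is non-negative and is a supremum of continuous convex functionals of $\sg$. The positive part of $U_\omega$ is handled by Fatou's lemma. The integral of the negative part is weakly continuous, because spherical $H^1$ functions embed compactly in $L^4$ \cite{str77}.

Now minimize $F_1$ under the condition $T\le\theta$, in the manner of refs.~\cite{col78,ber83}. As $\omega>\omega_0$, there is a $\sg$ with $\intx U_\omega<0$. Its dilation has $F_1[\sg_\tau]=\tau^3F_\tau[\sg]$, which is negative for small $\tau$. The infimum is therefore negative. The conditions $F_1\le0$ and $T\le\theta$ bound the $H^1$ norm, by Sobolev's inequality. Hence there is a minimizer $\hat\sg\neq0$, which we may take non-negative. It satisfies
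\begin{equation}
 -t\nabla^2\hat\sg+U'(\hat\sg)-\omega^2\chi^2\hat\sg=0
\end{equation}
with a multiplier $t\ge0$.

The function $\hat\sg$ is continuous for $r>0$ and takes arbitrarily small positive values. At such points $U'(\hat\sg)/\hat\sg>\omega^2\ge\omega^2\chi^2$, so $t=0$ is impossible. Thus $t>0$ and $T[\hat\sg]=\theta$, and $\hat\sg>0$ by the maximum principle. Put $e=\sqrt t$ and $\sg({\bf x})=\hat\sg(e{\bf x})$. By eq.~\eqref{scale}, $\sg$ is a Q-ball at coupling $e$ which minimizes $S_{\omega,e}$ at fixed $T$, and $eT=\theta$. This proves remark (ii) of sec.~\ref{sec:2}.

Finally we show that \emph{for $e>0$ the action has an absolute minimum among spherical profiles}. A similar effect is known for the Schr\"odinger--Poisson equation \cite{rui06}. Let $R$ be the largest radius at which $|\sg|\ge\delta$, or zero if there is none. The trial function $\chi=\max(0,1-R/r)$ in eq.~\eqref{Ie} gives
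\begin{equation}
 S_\omega\ge T+c\int_{r>R}d^3x\,\sg^2-\frac{2\pi\omega^2R}{e^2}.
\end{equation}
Integrating $(\sg^2)'$ from $R$ to infinity gives
\[
 4\pi\delta^2R^2\le\int_{r>R}d^3x\,(\sg'^2+\sg^2).
\]
On the set $S_\omega\le0$, these two inequalities bound $R$, $T$ and $\int_{r>R}d^3x\,\sg^2$. Sobolev's inequality bounds $\int_{r<R}d^3x\,\sg^2$ by a multiple of $R^2T$. So the minimum is attained.

For small $e$ the minimum is negative, since a large dilation of a profile with $\intx U_\omega<0$ has negative action at $e=0$. It stays negative when $\omega$ is increased towards $m$. The minimizers, taken positive, are ground states with $\Hs_0\ge\M_0\ge0$, and they have no spherical growing mode. If $\sg_1$ and $\sg_2$ are minimizers for $\omega_1<\omega_2$, we add the inequalities $S_{\omega_1}[\sg_1]\le S_{\omega_1}[\sg_2]$ and $S_{\omega_2}[\sg_2]\le S_{\omega_2}[\sg_1]$. The sum gives $I_e[\sg_1]\le I_e[\sg_2]$. The charge $Q=\omega I_e$ therefore increases strictly with $\omega$ in this family, as stated in sec.~\ref{sec:3}.

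\end{document}
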